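\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ao}{\mathring A}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Asymptotic flatness from a CMC-cover]{Asymptotic flatness from a CMC-cover\\ without assumptions on mass, stability, or decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

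\begin{abstract}
Nerz showed that a three-dimensional Riemannian manifold is asymptotically flat if it is covered near infinity by disjoint spheres of constant mean curvature (CMC) along which the curvature decays fast enough, provided that the spheres are locally unique, have controlled instability, and have Hawking masses bounded away from zero and infinity. We remove these three provisos and the decay rate. For a complete manifold it suffices that the Ricci curvature is $o(H^2)$, and the metric then approaches the Euclidean one at the rate of $|\Ric|/H^2$. Moreover, the mean curvature $H$ need only be pinched by a fixed factor less than $3/2$ on each sphere. This gives a characterization of asymptotic flatness for every decay rate and every mass. Under a Dini condition on the rate, the analogous result holds in all dimensions $n\ge5$. It fails in dimension four.
\end{abstract}
\maketitle

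\section{Introduction}
The use of surfaces of constant mean curvature (CMC) to describe the asymptotic region of an isolated system goes back to Huisken-Yau, who foliated asymptotically Schwarzschildean ends of positive mass by stable CMC-spheres \cite{HY}. After contributions by Metzger \cite{Me} and others, Nerz obtained such a foliation for three-dimensional asymptotically flat ends of order $\tau>\frac12$ and non-zero mass \cite{N1}. Eichmair-Koerber extended the existence result to all dimensions \cite{EK}. A recent survey is \cite{CM}.

The converse is also due to Nerz \cite[Thm~4.1]{N2}. He considers pairwise disjoint spheres $\Sigma_\sigma$ of mean curvature $2/\sigma$ which cover a three-manifold outside a compact set, and deduces asymptotic flatness from the following assumptions:
\begin{enumerate}
\item[(1)] $|\Ric|\le c\,\sigma^{-5/2-\ve}$ and $|\Sc|\le c\,\sigma^{-3-\ve}$ on $\Sigma_\sigma$, where $0<\ve<\frac12$;
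\item[(2)] the Hawking masses of the spheres are bounded away from zero and infinity;
\item[(3)] the instability of the spheres is controlled;
\item[(4)] the family is locally unique among CMC-surfaces.
\end{enumerate}
The upper bound in (2) fixes the area of $\Sigma_\sigma$ to leading order. Together with (3), this makes the spheres almost round. The lower bound in (2) makes their stability operator invertible, and (4) then shows that they depend smoothly on $\sigma$.

We prove that (2)--(4) can be omitted and that (1) can be weakened to a scale-invariant condition. Thus nothing is assumed about the area, the diameter, or the shape of the spheres, or about the way in which they vary.

\begin{corollary}[Simple version of Theorems~\ref{main} and~\ref{mass}]\label{simple}
Let $(M,g)$ be a complete, connected, non-compact Riemannian three-manifold. Suppose that the complement of a compact set is covered by pairwise disjoint embedded spheres, each of constant mean curvature $H\neq0$, and that
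\[ |\Ric|/H^2\to0\qquad\text{at infinity.} \]
Then $M$ has finitely many ends, and each end has a chart onto the exterior of a ball in $\R^3$ in which $|g_{ij}-\delta_{ij}|+|x|\,|\partial g_{ij}|\to0$.

If $|\Ric|\le c\,|H|^{2+\tau}$ for some $\tau>0$, the chart can be chosen such that this quantity is $O(|x|^{-\tau})$. If moreover $\tau>\frac12$ and $\Sc$ is integrable, then in each end the Hawking masses of the spheres converge to the ADM-mass.
\end{corollary}

The existence results above require non-zero mass and fast decay. To characterize \emph{all} asymptotically flat manifolds, we allow the mean curvature to vary on each leaf by a factor $\Lambda<n/(n-1)$. Theorem~\ref{main} states that such a cover by spheres, with curvature decay measured by the mean curvature, exists if and only if the manifold is asymptotically flat at the same rate. This holds for $n=3$ with no restriction on the rate, and for $n\ge5$ under a Dini condition which every power rate satisfies. For $n=4$, the Taub-NUT metric is a counterexample, and a lower area bound restores the equivalence.

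Examples show that none of disjointness, completeness, the topological assumption, and the condition $o(H^2)$ can be dropped. Two points remain open. We do not know whether the Dini condition is needed for $n\ge5$. The optimal bound for $\Lambda$ is only located between $n/(n-1)$ and $(n-1)/(n-2)$.

The main step is the estimate $|H|\le C/r$, where $r$ is the distance to a fixed point. For exact CMC-foliations of three-manifolds, a curvature estimate of this type was proved by Meeks-P\'erez-Ros \cite{MPR} using stability. Sampaio-da~Silva recently showed by integral identities that smooth CMC-foliations of $\R^n$ are minimal \cite{SS}. Our leaves are neither CMC nor smoothly varying, and we argue differently. We compare the classical calibration inequality of a foliation (see, e.g., \cite{BKO}) with the Heintze-Karcher inequality \cite{HK}, which is used as in Montiel-Ros' proof of Alexandrov's theorem \cite{MR}.

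It then remains to exclude collapse at infinity. For $n\ge4$ we use a theorem of Petrunin-Tuschmann \cite{PT}, which extends work of Greene-Petersen-Zhu \cite{GPZ}. It assumes a cone structure at infinity, which is not available for arbitrary rates, so for $n=3$ we give a separate argument. Related results under stronger non-collapsing assumptions are due to Bando-Kasue-Nakajima \cite{BKN} and Tian-Viaclovsky \cite{TV}.

\section*{Structure of the paper}
Section~\ref{notation} fixes the notation. In Section~\ref{regularity}, we show that a cover is a continuous foliation and estimate its mean curvature. Section~\ref{mainsection} contains the main theorem and its proof, and Section~\ref{examples} the counterexamples. The mass is recovered in Section~\ref{masssection}. Appendix~\ref{app} supplies the non-collapsing argument in dimension three.

\section{Assumptions and notation}\label{notation}
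Throughout, $(M,g)$ is a smooth, complete, connected, non-compact Riemannian manifold without boundary, of dimension $n\ge3$. We fix $o\in M$ and put $r=d(o,\cdot)$. By $|\Rm|$ we mean the largest absolute value of the sectional curvatures at a point. For $n=3$ it is comparable to $|\Ric|$. A hypersurface with unit normal $\nu$ has second fundamental form $A=\nabla\nu$, trace-free part $\Ao$, and mean curvature $H=\operatorname{tr}A$. Thus the Euclidean unit sphere has $H=n-1$, which is opposite to the sign in \cite{N2}. Volumes and areas are denoted by $|\cdot|$, and perimeter by $P$.

\begin{definition}[Decay functions]
A \emph{decay function} is a non-increasing function $\omega:(0,\infty)\to(0,\infty)$ which tends to zero at infinity and satisfies $\omega(s)\le C\omega(2s)$ for all $s$. It is \emph{Dini} if $\int_1^\infty\omega(s)\,ds/s<\infty$.
\end{definition}
Every power $s^{-\tau}$, $\tau>0$, is a Dini decay function. Every bounded $f\ge0$ tending to zero at infinity is dominated by a decay function, namely by $(1+s)^{-1}+\sup_u f(u)\min\{1,u/s\}$.

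\begin{definition}[Asymptotic flatness]
$M$ is \emph{$\omega$-asymptotically flat} if it has finitely many ends and each of them has a smooth chart $x$ onto the exterior of a ball in $\R^n$ with
\[ |g_{ij}-\delta_{ij}|+|x|\,|\Gamma_{ij}^k|+|x|^2\,|\Rm|\le C\omega(|x|). \]
\end{definition}
For $n=3$ and $\omega(s)=s^{-1/2-\ve}$, this is the notion of \cite{N2} without the separate condition $|\Sc|\le C|x|^{-3-\ve}$.

\begin{definition}[Pinched covers]
Let $\Lambda\ge1$. A \emph{$\Lambda$-pinched cover} is a set of pairwise disjoint, closed, connected, smooth embedded hypersurfaces, called \emph{leaves}, whose union has relatively compact complement, and such that on each leaf $\Sigma$
\[ 0<\max\nolimits_\Sigma|H|\le\Lambda\min\nolimits_\Sigma|H|. \]
For $\Lambda=1$ we speak of a \emph{CMC-cover}. The \emph{mean curvature radius} of a leaf is $\sigma=(n-1)/\max_\Sigma|H|$. We write $\sigma(p)$ for the radius of the leaf through $p$.
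\end{definition}
Leaves are two-sided because their mean curvature vector does not vanish.

\begin{definition}[Necks]
An \emph{$\eta$-neck of scale $\rho$} is a smooth embedding $\phi$ of $\{y\in\R^n:1\le|y|\le100\}$ into $M$ with
\[ \|\rho^{-2}\phi^*g-\delta\|_{C^1}+\big\|\rho^{-1}r\circ\phi-|y|\big\|_{C^0}\le\eta. \]
Let $\E$ be a closed neighborhood of an end which has compact boundary and contains no other end. We say that $\E$ is \emph{covered by necks} if, for all large integers $k$, there are $\eta_k$-necks $\phi_k$ of scale $2^k$ in $\E$, with $\eta_k\to0$, whose images contain $\E\cap\{3\le2^{-k}r\le99\}$.
\end{definition}

We use the following standard form of Cheeger-Gromov compactness \cite[Ch.~11]{Pe}. If Riemannian $n$-manifolds with bounded curvature converge locally in the Gromov-Hausdorff sense to a smooth $n$-manifold, then on compact subsets the convergence is realized by smooth embeddings under which the metrics converge in $C^1$.

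\section{Regularity of the cover}\label{regularity}
\subsection{The foliation property}
A cover is by definition only a set of hypersurfaces. We first order its leaves.

\begin{lemma}[Covers are continuous foliations]\label{foliation}
If $M$ has a $\Lambda$-pinched cover, then it has finitely many ends. Each end has a closed neighborhood $\E\not\ni o$, containing no other end, and a proper continuous function $t:\E\to[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] each $\Sigma_s=\{t=s\}$ is a leaf, $\partial\E=\Sigma_0$, and $t-s$ changes sign across $\Sigma_s$ for $s>0$;
\item[(ii)] $\sigma$ and $1/\sigma$ are locally bounded on $\E$, and $\sigma$ is continuous if $\Lambda=1$;
\item[(iii)] if the leaves are simply connected, then so are the sets $\{t>s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a compact set whose complement is covered.

\textbf{Regular leaves.} Call a leaf \emph{regular} if it has arbitrarily small neighborhoods bounded by two leaves. The space of closed hypersurfaces is second countable in the $C^1$-topology. Hence there are countably many tubular neighborhoods $N_j\times(-1,1)$ such that each leaf is a graph over some $N_j$. For fixed $j$, the graph functions form a totally ordered subset of the separable space $C^0(N_j)$. Those having distance at least $\delta$ from all larger ones form a $\delta$-separated set, which is countable. The same holds with ``smaller'' in place of ``larger''. Thus all but countably many leaves are regular.

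\textbf{Semicontinuity.} Let a sequence of leaves converge in the Hausdorff sense to a continuum $Z$ in the one-point compactification $M\cup\{\infty\}$. Let $Y$ be either $\{\infty\}$ or a leaf disjoint from $K$. We claim that if $Z$ meets $Y$, then $Z\subset Y$.

Suppose not. If $Z$ met a regular leaf, it would be contained in that leaf, since leaves cannot cross. So $Z$ meets no regular leaf. Choose a compact neighborhood $U$ of $Y$ which is disjoint from $K$ and does not contain $Z$. A component of $Z\cap U$ which meets $Y$ also meets $\partial U$. This continuum is covered by countably many disjoint compact sets, namely $\{\infty\}$ and the non-regular leaves, and it meets at least two of them. This contradicts Sierpi\'nski's theorem \cite[Thm~6.1.27]{En}.

The claim has two consequences.
\begin{enumerate}
\item[(S1)] If $U$ is a neighborhood of a leaf $\Sigma$ disjoint from $K$, then every leaf passing sufficiently close to $\Sigma$ lies in $U$.
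\item[(S2)] The union of all leaves meeting a given compact set is bounded.
\end{enumerate}

\textbf{Local order.} Let $U\cong\Sigma\times[-1,1]$ be a tubular neighborhood of a leaf $\Sigma$, with $U\cap K=\emptyset$, and let $L$ be a leaf in its interior. Loops in $U$ can be pushed into $\partial U$, so $L$ divides $U$ into two components.

We show that $L$ separates the two components of $\partial U$. Otherwise it bounds a compact domain $D_L$ in the interior of $U$, and every leaf through an interior point of $D_L$ bounds a strictly smaller domain. Take a maximal chain of such domains. Its intersection contains a point, hence the leaf $L'$ through that point, hence $D_{L'}$. A leaf through an interior point of $D_{L'}$ then contradicts maximality.

So the leaves in the interior of $U$ are totally ordered. By (S1), their union is open, and the volume of the part of $U$ below a leaf is a continuous function on this union. This function takes different values on different leaves, and it takes larger values on one side of each leaf and smaller values on the other. Consequently, the space $Q$ of all leaves disjoint from $K$ is a one-manifold without boundary. By (S1), $Q$ is Hausdorff and the projection $\pi$ onto $Q$ is proper.

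\textbf{The ends.} Let $\gamma$ be a proper path tending to a given end. By (S2), $\pi\circ\gamma$ is eventually defined, and it is proper. So it tends to $+\infty$ in a component of $Q$ which we identify with $\R$. The leaves $\pi^{-1}(s)$ meet $\gamma$ in points which diverge as $s\to\infty$, so by (S2) they leave every compact set. After a shift, $\E=\pi^{-1}[0,\infty)$ and $t=\pi$ satisfy (i). The sets $\{t>s\}$ are connected, so $\E$ contains only one end. Thus all ends are isolated, and there are finitely many because the space of ends is compact.

For (ii), orient the leaves towards increasing $t$ and let $L$ be a leaf close to $\Sigma$. At the extrema of the signed distance to $\Sigma$, the leaf $L$ touches parallel hypersurfaces of $\Sigma$. Hence
\[ \max\nolimits_LH\ge\min\nolimits_\Sigma H-o(1),\qquad \min\nolimits_LH\le\max\nolimits_\Sigma H+o(1) \]
as $L\to\Sigma$, and the pinching gives (ii).

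For (iii), a covering space of $\{t>s\}$ is trivial over a tubular neighborhood of each leaf. It is therefore trivial over $t^{-1}(I)$ for all members $I$ of a chain of short intervals covering $(s,\infty)$. Consecutive sets $t^{-1}(I)$ have connected intersection, so the covering is trivial.
\end{proof}

For a smooth foliation, the next lemma is the divergence theorem for the unit normal. We prove it by a barrier argument, which needs only continuity.

\begin{lemma}[Calibration inequality]\label{calibration}
Let $t$ be a continuous function on a Riemannian manifold $N$, not necessarily complete. Assume that each level set $\{t=s\}$ is a smooth embedded hypersurface across which $t-s$ changes sign, and orient it towards increasing $t$. Let $E=\{t<s_0\}$, and let $b$ be a continuous function on $N$ with $H\le b$ in $E$. Then every set $F\subset E$ of finite perimeter which is relatively compact in $N$ satisfies
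\[ |\partial^*F\cap\partial E|\le P(F;E)+\int_Fb. \]
\end{lemma}
\begin{proof}
Adding a small constant to $b$, we may assume $H<b$ in $E$. Fix a compact set $Z$ and a relatively compact open neighborhood $U$ of it. For $F\subset E\cap Z$, put
\[ J(F)=P(F;E)-|\partial^*F\cap\partial E|+\int_Fb=P(E\setminus F;U)-P(E;U)+\int_Fb. \]
By the second expression, $J$ has a minimizer $F$. It suffices to show $|F|=0$.

Otherwise, let $p$ minimize $t$ on the support of $F$. Then $p\in E$. Let $f$ be the sum of $d(p,\cdot)^4$ and the signed distance to the level set through $p$. In a small ball $B\subset E$ around $p$, the unit field $Y=\nabla f/|\nabla f|$ is smooth and satisfies $\dv Y<b$, because $\dv Y(p)=H(p)$.

The signed distance is non-negative on $F\cap B$. So for small $\lambda>0$, the set $F'=F\cap B\cap\{f<\lambda\}$ is compactly contained in $B$, and it has positive volume. For almost every such $\lambda$, the divergence theorem on $F'$ gives
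\begin{align*}
J(F\setminus F')-J(F)&=|F\cap B\cap\{f=\lambda\}|-P(F;B\cap\{f<\lambda\})-\int_{F'}b\\
&\le\int_{F'}(\dv Y-b)<0.
\end{align*}
This contradicts minimality.
\end{proof}

\subsection{The mean curvature estimate}
\begin{proposition}[Mean curvature estimate]\label{estimate}
For $1\le\Lambda<n/(n-1)$ there is a constant $\ve_0=\ve_0(n,\Lambda)\in(0,1]$ with the following property. If $\E$ is as in Lemma~\ref{foliation} and $\sigma^2|\Rm|\le\ve_0$ on $\E$, then $r\le C\sigma$ on $\E$.
\end{proposition}
\begin{proof}
Fix $\delta>0$ with $b:=(1+\delta)\Lambda(n-1)<n$. Then fix $\theta>1/n$ and $\ell>0$ with
\[ q:=\theta\,(b+1/\ell)<1. \]
We claim that there are $R$ and $\ve_0$, depending only on $n$ and $\Lambda$, such that for every $p\in\E$ the ball of radius $\Lambda R\sigma(p)$ around $p$ contains a point of $\Sigma_0$ or a point $p'\in\E$ with $\sigma(p')<\sigma(p)/(1+\delta)$.

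Suppose this fails at $p$, and rescale so that $\sigma(p)=1/\Lambda$. Then $B_R(p)$ lies in the interior of $\E$, and on this ball $|H|\le b$ and $|\Rm|\le4\ve_0$. On the leaf through $p$ we have $|H|\ge n-1$.

If $\ve_0$ is small in terms of $R$, then $\exp_p$ is a local diffeomorphism on $N=B_R(0)\subset T_pM$, and the pulled back metric is $2$-bi-Lipschitz to the Euclidean one. We work in $N$ and write $B_s=B_s(0)$. Pull back $\pm(t-t(p))$ and let $E$ be the set where this function is negative. The sign is chosen such that $H\ge n-1$ on $\partial E$. Put
\[ v(s)=|E\cap B_s|,\qquad a(s)=|\partial E\cap B_s|. \]
Then $0<v(s)\le C(n)s^n$. Lemma~\ref{calibration} with $F=E\cap B_s$ gives, for almost every $s<R$,
\begin{equation}\label{ode}
a(s)\le v'(s)+b\,v(s).
\end{equation}

\textbf{Density.} By \eqref{ode} and the Euclidean isoperimetric inequality,
\[ v^{(n-1)/n}\le C(n)\,(2v'+bv). \]
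For $s$ below a dimensional constant, the last term can be absorbed, so $(v^{1/n})'\ge c(n)$ there. Hence $v(1)\ge c(n)>0$.

\textbf{Growth.} Averaging \eqref{ode} over $[s,s+\ell]$ gives
\begin{equation}\label{upper}
a(s)\le(b+1/\ell)\,v(s+\ell).
\end{equation}
On the other hand, let $s\le R/3$. Since $0\in\partial E$, each point of $E\cap B_s$ is joined to $\partial E$ by a shortest geodesic inside $B_{2s}$. Put $\kappa=2\sqrt{\ve_0}$. By the Heintze-Karcher comparison \cite{HK}, the Jacobian of the inward normal exponential map at distance $u$ along this geodesic is at most
\[ (\cosh\kappa u-\kappa^{-1}\sinh\kappa u)^{n-1}, \]
and the geodesic ends no later than at the first zero of this function. As $\ve_0\to0$, this zero tends to $1$, and the integral of the function up to the zero tends to $\int_0^1(1-u)^{n-1}du=1/n$. For small $\ve_0$ we therefore obtain $v(s)\le\theta\,a(s+2)$. With \eqref{upper}, this yields
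\[ v(s)\le q\,v(s+\ell+2)\qquad\text{if }s\le R/3\text{ and }R\ge3(\ell+2). \]
Taking $R=3(1+k(\ell+2))$ and iterating $k$ times, we find
\[ c(n)\le v(1)\le C(n)\,q^k\,(1+k(\ell+2))^n. \]
This is false for a large $k=k(n,\Lambda)$. We fix such a $k$, then $R$, and then $\ve_0$. The claim follows.

Now apply the claim repeatedly, starting at $p$. The radii $\sigma$ decrease geometrically, so the resulting points stay within distance $C\sigma(p)$ of $p$. Closed balls are compact and $1/\sigma$ is locally bounded, so the process must stop at $\Sigma_0$. Thus $d(p,\Sigma_0)\le C\sigma(p)$. Since $1/\sigma$ is bounded on compact subsets of $\E$, this implies $r\le C\sigma$.
\end{proof}

\section{The main theorem}\label{mainsection}
\subsection{The main theorem}
\begin{theorem}[Characterization of asymptotic flatness]\label{main}
Let $1<\Lambda<n/(n-1)$, let $\ve_0$ be as in Proposition~\ref{estimate}, and let $\omega$ be a decay function which is Dini if $n\ge4$. Then $M$ is $\omega$-asymptotically flat if and only if there are a $\Lambda$-pinched cover and a constant $c>0$ such that
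\begin{enumerate}
\item[(a)] the leaves are simply connected;
\item[(b)] $\sigma^2|\Rm|\le\min\{\ve_0,\,c\,\omega(\sigma)\}$ outside a compact set;
\item[(c)] if $n=4$, every leaf satisfies $|\Sigma|\ge\sigma^3/c$.
\end{enumerate}
For any such cover, the charts can be chosen with $|x|\le C\sigma$. Conversely, the leaves can be taken to be spheres.
\end{theorem}

A CMC-cover is $\Lambda$-pinched for every $\Lambda$, so the ``if'' part applies to it.

\begin{remark}[Comparison with \cite{N2}]
Consider spheres $\Sigma_\sigma$, $\sigma>\sigma_0$, as in the introduction, and assume only (1). For large $\sigma_0=\sigma_0(c)$, condition (b) holds with $\omega(s)=s^{-1/2-\ve}$. The bound on $\Sc$ transfers to the chart because $|x|\le C\sigma$. On each end, $\sigma$ is continuous and unbounded, so a cover with only one leaf for each radius forces $M$ to have one end. Hence $M$ is asymptotically flat in the sense of \cite{N2}. By Theorem~\ref{mass}, the Hawking masses converge to the ADM-mass. Assumptions (2)--(4) have not been used. Completeness is not listed in \cite[Thm~4.1]{N2}, but it is a hypothesis of the theorem of \cite{BKN} applied there. In our setting it is necessary, see Example~\ref{incomplete}.
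\end{remark}

For $n\ge4$ we use the following result.

\begin{theorem}[Petrunin-Tuschmann {\cite[Thm~A]{PT}}]\label{PT}
Assume that $r^2|\Rm|\to0$ at infinity and that $(M,\rho^{-2}g,o)$ converges to a metric cone as $\rho\to\infty$. Then the complement of some ball is a finite disjoint union of connected sets $N$ homeomorphic to $\partial N\times[0,\infty)$, and the rescalings of each $N$ converge in the pointed Gromov-Hausdorff sense. If $N$ is simply connected, the limit is $\R^n$ for $n\ne4$, and it is $\R^4$, $\R^3$, or a half-plane for $n=4$.
\end{theorem}
If $|\Rm|\le C\omega(r)r^{-2}$ with $\omega$ Dini, the cone exists by a theorem of Kasue \cite{Ka}, and $|B_R(o)|\le CR^n$. See \cite[Sections~1 and~3]{CL} for both facts.

\subsection{Technical lemmata}
\begin{lemma}[Volume growth]\label{volume}
In the situation of Proposition~\ref{estimate}, assume that $|\Sigma|\ge\sigma^{n-1}/c$ for all leaves in $\E$. Then $\limsup_{R\to\infty}R^{-n}|\E\cap B_R(o)|>0$.
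\end{lemma}
\begin{proof}
For large $R$, let $s$ be the minimum of $t$ on $\E\cap\{r\ge R\}$. Then $\{t<s\}\subset B_R(o)$, and Proposition~\ref{estimate} gives $\sigma(\Sigma_s)\ge R/C$ as well as $|H|\le C/r$ on $\E$. By Lemma~\ref{calibration} with $F=\{1<t<s\}$,
\[ R^{n-1}/C\le|\Sigma_s|\le|\Sigma_1|+C\int_{\E\cap B_R(o)}r^{-1}. \]
If $|\E\cap B_R(o)|$ were $o(R^n)$, the right hand side would be $o(R^{n-1})$.
\end{proof}

The next lemma constructs the chart without loss in the rate. It combines almost linear functions in the manner of Jost-Karcher \cite{JK} with a patching over dyadic annuli as in \cite{BKN}.

\begin{lemma}[Coordinates]\label{coordinates}
Let $\omega$ be a decay function. If $\E$ is covered by necks and $|\Rm|\le C\omega(r)r^{-2}$ on $\E$, then this end has an $\omega$-asymptotically flat chart with $|x|/r\to1$.
\end{lemma}
\begin{proof}
\textbf{On one neck.} Let $h=4^{-k}\phi_k^*g$ and $\omega_k=\omega(2^k)$, so that $|\Rm_h|\le C\omega_k$. Call a smooth map $z$ from a subset of the neck to $\R^n$ \emph{almost affine} if
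\[ |z^*\delta-h|+|\nabla_h^2z|\le C\omega_k, \]
with $C$ independent of $k$.

Such maps exist on balls of a fixed small radius $s_0$ around all points $p$ with $2\le|y|\le99$. Indeed, the injectivity radius of $h$ is bounded below there. For an orthonormal basis $e_j$ at $p$, put
\[ z^j=\frac1{4s_0}\Big(d\big(\cdot,\exp_p(-s_0e_j)\big)^2-d\big(\cdot,\exp_p(s_0e_j)\big)^2\Big). \]
Then $\nabla z^j(p)=e_j$, and $|\nabla^2z^j|\le C\omega_k$ by Hessian comparison. Integrating gives the bound on $z^*\delta-h$.

Let $z_1$ and $z_2$ be almost affine on sets whose intersection is connected and has bounded intrinsic diameter. There is a Euclidean motion $T$ such that $z_1-Tz_2$ and its differential are $O(\omega_k)$ at one point of the intersection. By integration, $z_1-Tz_2$ is then $O(\omega_k)$ in $C^2$ on the whole intersection. So $\chi z_1+(1-\chi)Tz_2$ is almost affine on the union, for any subordinate cut-off function $\chi$ with bounded $C^2$-norm.

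This gives almost affine maps on the image of a box under a fixed diffeomorphism: glue small boxes into rows, then rows into layers, and so on. The annulus $\{2<|y|<99\}$ is a union of two such images, lying over two overlapping caps of the unit sphere. Their intersection is connected because $n\ge3$. After a bounded number of gluings we thus have an almost affine map on this annulus. Let $z_k$ be $2^k$ times this map, regarded as a map on a subset of $M$.

\textbf{On the end.} The connected set $V_k=\phi_k(\{10<|y|<15\})$ lies in $\phi_{k+1}(\{4<|y|<8\})$. Compose the maps $z_k$ inductively with Euclidean motions so that $z_k-z_{k+1}$ is $O(\omega_k)$ in the rescaled $C^2$-norm on $V_k$. Interpolate from $z_k$ to $z_{k+1}$ inside $V_k$. We obtain a smooth map $x$ on $\E\cap\{r>r_0\}$ with
\begin{equation}\label{chart}
|x^*\delta-g|+r\,|\nabla^2x|\le C\omega(r).
\end{equation}

Since $h\to\delta$ in $C^1$, the map $2^{-k}z_k\circ\phi_k$ is $o(1)$-close to a Euclidean motion. So there are $b_k\in\R^n$ with $|z_k-b_k|=r+o(2^k)$. Comparing $z_k$ and $z_{k+1}$ on the sphere $\phi_k(\{|y|=12\})$ gives $b_{k+1}-b_k=o(2^k)$. Hence $b_k=o(2^k)$ and $|x|/r\to1$.

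For large $R$, the map $x$ is therefore a proper local diffeomorphism from $\{|x|>R\}$ to the simply connected set $\R^n\setminus\overline{B_R}$. So it is a trivial covering. Each sheet is a neighborhood of an end, so there is only one. The Christoffel symbols of this chart are the components of $-\nabla^2x$, and \eqref{chart} gives the claim.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ is $\omega$-asymptotically flat, its coordinate spheres have $H=(n-1+o(1))/|x|$. The sufficiently large ones form a cover with the required properties.

Conversely, let a cover satisfy (a)--(c). For each end, take $\E$ as in Lemma~\ref{foliation}, so far out that (b) holds on $\E$. Proposition~\ref{estimate} gives $\sigma\ge r/C$, and hence
\[ |\Rm|\le c\,\omega(\sigma)\sigma^{-2}\le C\omega(r)r^{-2}. \]
By Lemma~\ref{coordinates}, it remains to show that $\E$ is covered by necks.

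Let $n=3$. The leaves are spheres, and their Gauss curvature is at most $H^2/4+|\Rm|\le2\sigma^{-2}$. So $|\Sigma|\ge2\pi\sigma^2$ by the Gauss-Bonnet theorem. Lemmata~\ref{foliation}(iii) and~\ref{volume} show that Theorem~\ref{three} applies, and it gives the necks.

Let $n\ge4$, and let $N$ be the set which Theorem~\ref{PT} associates with our end. We have $\partial N\times[u,\infty)\subset\{t>s\}\subset N$ for suitable $s$ and $u$. The composition of these inclusions is a homotopy equivalence and $\{t>s\}$ is simply connected, so $N$ is simply connected. For $n\ge5$, its rescalings thus converge to $\R^n$.

For $n=4$, suppose that the limit has dimension at most three. Given $\eta>0$, the set $\E\cap B_R(o)$ is then covered, for large $R$, by $B_{4\eta R}(o)$ and $C\eta^{-3}$ balls of radius $\eta R$ with centers outside $B_{3\eta R}(o)$. By volume comparison, each of these balls has volume at most $C(\eta R)^4$. Hence $|\E\cap B_R(o)|=o(R^4)$, which contradicts (c) and Lemma~\ref{volume}.

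So the limit is $\R^n$ in all cases. The rescaled curvature is bounded away from the origin, and Cheeger-Gromov compactness provides the necks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{simple}]
By Lemma~\ref{foliation}, $\sigma$ is locally bounded on each $\E$. Hence the supremum of $\sigma^2|\Rm|$ over $\E\cap\{\sigma\ge s\}$ tends to zero as $s\to\infty$, and it is dominated by a decay function $\omega$. Apply Theorem~\ref{main} with this $\omega$, or with $\omega(s)=s^{-\tau}$. The last assertion is Theorem~\ref{mass}.
\end{proof}

\section{Necessity of the assumptions}\label{examples}
If $M$ is $\omega$-asymptotically flat for some $\omega$, then it is complete, $r^2|\Rm|\to0$, and its volume growth is Euclidean. Each of the following manifolds violates one of these properties. We fix $\tau>0$.

\begin{example}[Curvature decay]
In a conical end $ds^2+\alpha^2s^2g_{S^{n-1}}$, the level sets of $s$ are CMC-spheres with $\sigma^2|\Rm|=|1-\alpha^{-2}|$. So $o(H^2)$ cannot be replaced by $\ve H^2$ for any $\ve>0$.
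\end{example}

\begin{example}[Topology]
The flat manifold $\R^2\times T^{n-2}$ has a CMC-cover by tori. So (a) cannot be dropped.
\end{example}

\begin{example}[Dimension four]
The Taub-NUT metric on $\R^4$ is $V(ds^2+s^2g_{S^2})+V^{-1}\vartheta^2$, where $V=1+1/(2s)$ and $\vartheta$ is a suitably normalized connection form of the Hopf bundle. The level sets of $s$ are three-spheres of constant mean curvature $H\sim2/s$, and $|\Rm|=O(s^{-3})$. The volume growth is cubic. So (c) cannot be dropped.
\end{example}

\begin{example}[Completeness]\label{incomplete}
The Euclidean spheres with radius $s\ge1$ and center $(s+1/s)e_1$ form a CMC-cover of the open half-space $\{x_1>0\}$.
\end{example}

\begin{example}[Disjointness]
Fix a non-zero $\psi\in C_c^\infty(1,2)$. For large $k$, replace the Euclidean metric on the shell $k\le s\le2k$, where $s=|x-e^ke_1|$, by
\[ ds^2+s^2\big(1+k^{-\tau}\psi(s/k)\big)^2g_{S^{n-1}}. \]
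The maximum of $|\Rm|$ on this shell is comparable to $k^{-2-\tau}$, and the shell is foliated by CMC-spheres with $\sigma$ comparable to $k$. The remaining open set is flat and is covered by round spheres contained in it. So every point lies on a CMC-sphere with $|\Rm|\le c\,\sigma^{-2-\tau}$, but $r^2|\Rm|$ is unbounded.
\end{example}

\begin{example}[Pinching]
Let $\Lambda>(n-1)/(n-2)$. Smooth the $1$-neighborhood of the half-line $(-\infty,0]\,e_1$ to a convex set $D$ which is cylindrical for $x_1\le-1$ and whose boundary has mean curvature pinched by a factor less than $\Lambda$. For large $s$, the boundaries of the capsules
\[ \{(x_1,x'):(|x_1|,x')\in e^se_1+sD\} \]
form a pinched cover of $\R^n$ by spheres with $\sigma$ comparable to $s$.

Let $p_k$ be a tip of the capsule with $s=k$. On $B_1(p_k)$, add to the metric $k^{-2-\tau}$ times a translate of a fixed compactly supported tensor with non-zero linearized curvature. This ball meets only leaves with $|s-k|\le C$, and their mean curvature changes by $o(1/k)$. So the cover is $\Lambda$-pinched far out and $|\Rm|\le c\,\sigma^{-2-\tau}$, but $r^2|\Rm|$ is again unbounded.
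\end{example}

\section{Characterizing other quantities: the mass}\label{masssection}
Let $n=3$. We show that the upper bound on the Hawking masses, which is assumed in \cite{N2}, follows from the curvature decay. Recall that
\[ m_{\mathrm H}(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\,\Big(1-\frac1{16\pi}\int_\Sigma H^2\Big). \]
Let $G=\Ric-\frac12\Sc\,g$ be the Einstein tensor. If $\Sc$ is integrable and $x$ is an asymptotically flat chart of order $\tau>\frac12$, then the ADM-mass $m$ of the end satisfies \cite{MT}\footnote{No bound on $\partial^2g$ is needed here. The limit exists by the divergence theorem. After averaging over $R$ with a smooth cut-off and integrating by parts once, the non-linear terms contain only $g-\delta$ and $\partial g$, and are $O(R^{1-2\tau})$.}
\begin{equation}\label{adm}
-8\pi m=\lim_{R\to\infty}\int_{\{|x|=R\}}G(x^i\partial_i,\nu).
\end{equation}

\begin{theorem}[The Hawking masses of the leaves]\label{mass}
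Let $n=3$ and let $\Sc$ be integrable. Assume that a CMC-cover satisfies \textup{(a)} and \textup{(b)} with $\omega(s)=s^{-\tau}$, $\tau>\frac12$. Then, as the leaves $\Sigma$ tend to an end, $|\Sigma|/\sigma^2\to4\pi$ and $m_{\mathrm H}(\Sigma)$ converges to the ADM-mass of this end.
\end{theorem}
\begin{proof}
We may assume $\tau<1$. We work in the chart of Theorem~\ref{main}, and let $E\subset\R^3$ be the region enclosed by a far-out leaf $\Sigma$ of radius $\sigma$.

Comparison with a coordinate sphere at the farthest point shows that $H>0$ and $\sigma\le C\max_\Sigma|x|$. Conversely, $\max_\Sigma|x|\le C\sigma$. So all leaves outside $\Sigma$ have radius at least $\sigma/C$, and
\begin{equation}\label{outside}
|\Rm|\le C\max\{\sigma,|x|\}^{-2-\tau}\qquad\text{outside }E.
\end{equation}
Lemma~\ref{calibration}, applied to $-t$ with $b=0$, shows that $E$ is outward minimizing. Comparing $E$ with $E\cup B_\lambda$ gives
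\begin{equation}\label{area}
|\Sigma\cap B_\lambda|\le C\lambda^2\quad\text{for all }\lambda,\qquad\text{and hence}\qquad\int_\Sigma|x|^{-1-\tau}\le C\sigma^{1-\tau}.
\end{equation}

\textbf{The area.} Take a diverging sequence of leaves and rescale by $1/\sigma$. The metrics converge to $\delta$ in $C^1_{\mathrm{loc}}(\R^3\setminus\{0\})$, and the rescaled sets $E_i$ are uniformly bounded. Since $0<H\le C/|x|$ on all far-out leaves, Lemma~\ref{calibration}, applied on both sides, gives
\[ P(E_i)\le P(F)+C(Z)\,|E_i\triangle F| \]
whenever $E_i\triangle F$ lies in a compact set $Z\subset\R^3\setminus\{0\}$. By the compactness theory for such almost minimizers \cite[Ch.~21]{Ma}, a subsequence converges to a set $E_\infty$. Away from the origin, the perimeter measures converge and the boundaries converge locally in the Hausdorff sense. By \eqref{area}, no area is lost at the origin. So $|\Sigma|/\sigma^2\to P(E_\infty)$, and this limit is at least $2\pi$.

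The first variation passes to the limit, so $E_\infty$ has distributional mean curvature $2$ away from the origin. By \eqref{area} and a cut-off argument, this holds across the origin as well. Delgadino-Maggi proved that a set of finite volume and perimeter with constant distributional mean curvature is a finite union of disjoint open balls of equal radius \cite[Thm~1]{DM}. Here the radius is $1$.

The leaves are connected, so if there were more than one ball, two of them would touch at a point $p$. Outward minimality passes to the limit and gives
\[ P(E_\infty;B_\lambda(p))\le|\partial B_\lambda(p)\setminus E_\infty| \]
for almost every $\lambda$. For small $\lambda$, the left hand side is at least $2\pi\lambda^2$ and the right hand side is $O(\lambda^3)$, which is impossible. Thus $|\Sigma|/\sigma^2\to4\pi$.

\textbf{The second fundamental form.} The Gauss curvature of $\Sigma$ is
\begin{equation}\label{gauss}
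K=\sigma^{-2}-\tfrac12|\Ao|^2-G(\nu,\nu)\le K_0:=\sigma^{-2}(1+C\sigma^{-\tau}).
\end{equation}
Bol's inequality states that $|\partial D|^2\ge|D|(4\pi-K_0|D|)$ for every disc $D$ with $K\le K_0$, see \cite{Os}. So $|\partial D|^2\ge\pi|D|$ for discs $D\subset\Sigma$ with $|D|\le|\Sigma|/2$.

Each boundary curve of a smooth domain $\Omega\subset\Sigma$ bounds such a disc, and these discs are nested or disjoint. The complement of their union is connected, so the union contains $\Omega$ or $\Sigma\setminus\Omega$. Hence $\pi\min\{|\Omega|,|\Sigma\setminus\Omega|\}\le|\partial\Omega|^2$. By the coarea formula,
\begin{equation}\label{sobolev}
\|f-\bar f\|_{L^2(\Sigma)}\le C\|\nabla f\|_{L^1(\Sigma)},
\end{equation}
where $\bar f$ is the mean value of $f$.

We now use a standard absorption argument, cf.\ \cite{Me,N1}. Integrating \eqref{gauss} shows that $\|\Ao\|_{L^2}\to0$. Trace-free symmetric tensors on a closed surface satisfy
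\[ \int|\nabla\Ao|^2+2K|\Ao|^2=2\int|\dv\Ao|^2, \]
and $|\dv\Ao|\le|\Ric|$ by the Codazzi equation. With \eqref{gauss}, and with \eqref{sobolev} for $f=|\Ao|^2$, we obtain
\[ I:=\int|\nabla\Ao|^2+\sigma^{-2}|\Ao|^2\le\int|\Ao|^4+C\sigma^{-2-2\tau}\le C\|\Ao\|_{L^2}^2\,I+C\sigma^{-2-2\tau}. \]
Therefore $\|\Ao\|_{L^2}\le C\sigma^{-\tau}$. Integrating \eqref{gauss} once more gives
\[ 1-\frac{|\Sigma|}{4\pi\sigma^2}=-\frac1{4\pi}\int_\Sigma G(\nu,\nu)+O(\sigma^{-2\tau})=O(\sigma^{-\tau}), \]
and so
\begin{equation}\label{hawking}
m_{\mathrm H}(\Sigma)=-\frac\sigma{8\pi}\int_\Sigma G(\nu,\nu)+O(\sigma^{1-2\tau}).
\end{equation}

\textbf{The flux.} The $\R^3$-valued function $Y=(x^i-\sigma\nu^i)_i$ on $\Sigma$ satisfies
\[ |dY|\le C\sigma\,(|\Ao|+|x|^{-1-\tau}). \]
Let $z$ be its mean value, so that $|z|\le C\sigma$, and put $X=(x^i-z^i)\partial_i$. By \eqref{area} and \eqref{sobolev}, we have $\int_\Sigma|X-\sigma\nu|\le C\sigma^{3-\tau}$. So we may replace $\sigma\,G(\nu,\nu)$ by $G(X,\nu)$ in \eqref{hawking}.

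Outside $E$, we have $|\nabla X-\mathrm{id}|\le C(|x|+\sigma)|x|^{-1-\tau}$. By \eqref{outside},
\[ \int_{\R^3\setminus E}|G|\,|\nabla X-\mathrm{id}|\le C\sigma^{1-2\tau}. \]
Since $\dv G=0$ and $\operatorname{tr}G=-\frac12\Sc$, the divergence theorem gives
\[ \int_\Sigma G(X,\nu)=\lim_{R\to\infty}\int_{\{|x|=R\}}G(X,\nu)+\frac12\int_{\R^3\setminus E}\Sc+O(\sigma^{1-2\tau}). \]
The vector $z$ contributes $O(R^{-\tau})$ to the integral over $\{|x|=R\}$. By \eqref{adm}, the right hand side is therefore $-8\pi m+o(1)$, and \eqref{hawking} proves the theorem.
\end{proof}

\appendix
\section{Three-dimensional ends with curvature $o(r^{-2})$}\label{app}
No foliation is used in this appendix, and the volume is bounded from below only along a sequence of radii.

\begin{theorem}\label{three}
Let $n=3$, and let $\E\not\ni o$ be a closed neighborhood of exactly one end, with smooth, compact, connected boundary and simply connected interior. If $r^2|\Rm|\to0$ in $\E$ and $\limsup_{R\to\infty}R^{-3}|\E\cap B_R(o)|>0$, then $\E$ is covered by necks.
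\end{theorem}

For large $\rho$, let $\U_\rho$ be the unbounded component of $\E\cap\{r>\rho\}$. Its complement in $\E$ is bounded. Along minimizing geodesics from $o$ into $\E$, the quantity $w=r\Delta r$ satisfies the Riccati inequality
\[ dw/d\log r\le w-w^2/2+o(1). \]
So there is a non-increasing function $\ve(\rho)\to0$ such that $r\Delta r\le2+\ve(\rho)$ on $\U_\rho$, both outside the cut locus and in the sense of distributions.

For $s>\rho$, let $s^2a(\rho,s)$ be the area of the part of $\U_\rho\cap\{r=s\}$ outside the cut locus. This is positive. A minimizing geodesic from $o$ to a point of $\U_{\rho'}$, where $\rho'\ge\rho$, lies in $\U_\rho$ after time $\rho$. Hence
\begin{equation}\label{mono}
a(\rho',s')\le(s'/s)^{\ve(\rho)}a(\rho,s)\qquad\text{for }\rho\le\rho'<s'\text{ and }\rho<s\le s'.
\end{equation}
We first treat the case of almost equality. Put $L=10^4$.

\begin{lemma}[Almost equality gives a neck]\label{rigid}
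Let $\rho_i\to\infty$ and $s_i\ge2\rho_i$, and assume $a(\rho_i,Ls_i)/a(\rho_i,s_i)\to1$. Let $P_i\subset\U_{\rho_i}\cap\{50s_i<r<60s_i\}$ be open sets with $|P_i|\ge s_i^3a(\rho_i,s_i)$. Then, for large $i$, there are $\eta_i$-necks of scale $10s_i$ in $\U_{\rho_i}$ which meet $P_i$, with $\eta_i\to0$.
\end{lemma}
\begin{proof}
Rescale so that $s_i=1$. The curvature then tends to zero on $\U_{\rho_i}\cap\{r>1\}$. By \eqref{mono}, $a(\rho_i,s)/a(\rho_i,1)\to1$ uniformly for $s\in[1,L]$.

\textbf{Choice of a point.} Put $\ve_i=\ve(\rho_i)$. The distribution $\mu_i=(2+\ve_i)/r-\Delta r$ is a non-negative measure on $\U_{\rho_i}$. For $\chi\in C_c^\infty(1,L)$,
\[ \int\chi(r)r^{-2}\,d\mu_i=\int\big(\chi'(s)+\ve_i\chi(s)/s\big)\,a(\rho_i,s)\,ds=o\big(a(\rho_i,1)\big). \]
So $\mu_i(D_i)=o(|P_i|)$ for $D_i=\U_{\rho_i}\cap\{3<r<3000\}$.

Let $D_i(p,\ell)$ be the ball of radius $\ell$ for the length metric of $D_i$. Apply the Bishop-Gromov inequality along chains of small balls. It shows that the volumes of $D_i(p,\ell)$ and of all unit balls centered in it are at most $C(\ell)|B_1(p)|$. By Fubini's theorem,
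\[ \int_{P_i}\frac{\mu_i(D_i(p,\ell))}{|B_1(p)|}\,dV(p)\le C(\ell)\,\mu_i(D_i)=o(|P_i|). \]
By a diagonal argument, there are $p_i\in P_i$ with $\mu_i(D_i(p_i,\ell))=o(|B_1(p_i)|)$ for every fixed $\ell$.

\textbf{Local limits.} Fix $\ell$ and take any points $q_i\in D_i(p_i,\ell)$ with $5\le r(q_i)\le2000$. Then $\mu_i(B_{1/3}(q_i))=o(|B_{1/3}(q_i)|)$. Pull everything back by $\exp_{q_i}$ to the unit ball of the tangent space. The metrics converge uniformly to $\delta$.

If some point has $j$ preimages in $B_{1/3}(0)$, then by path lifting every point of $B_{1/3}(q_i)$ has at least $j$ preimages in $B_1(0)$. So $j\,|B_{1/3}(q_i)|\le C$, and the pulled back measure of $B_{1/3}(0)$ tends to zero.

A subsequence of the Lipschitz functions $r\circ\exp_{q_i}$ converges uniformly to a function $u$. Since $\Delta r^2=2r\Delta r+2$, the limit satisfies $\Delta u=2/u$ and $\Delta u^2=6$ weakly on $B_{1/3}(0)$. Thus $u$ is smooth and $|\nabla u|=1$. Bochner's formula gives $|\nabla^2u|^2=2/u^2=(\Delta u)^2/2$. As $\nabla^2u(\nabla u,\cdot)=0$, this forces $\nabla^2u^2=2\delta$. Hence $u(v)=|v-v_0|$ for some $v_0\in\R^3$.

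\textbf{Closing up.} We mollify as in Greene-Wu \cite{GW}. Fix a smooth, non-negative, non-zero function $\psi$ on $[0,\infty)$ with support in $[0,1/100)$. Let $f_i(q)$ be the mean value of $\frac12r^2\circ\exp_q$ with respect to $\psi(|v|^2)\exp_q^*dV$, minus the corresponding Euclidean mean value of $\frac12|v|^2$.

In the lift at $q_i$, the function $f_i$ is given by integration against the smooth kernel $\psi(d(q,v)^2)$. At $q=0$, the gradient of $d(\cdot,v)^2$ is $-2v$ and its Hessian is $2\delta+o(1)$. So the value, gradient and Hessian of $f_i$ at $q_i$ converge to those of $\frac12|v-v_0|^2$ at $0$. The points $q_i$ were arbitrary, so
\[ f_i-r^2/2\to0,\qquad|\nabla f_i|-r\to0,\qquad\nabla^2f_i-g\to0 \]
uniformly on $D_i(p_i,\ell)\cap\{5\le r\le2000\}$, for every $\ell$.

Let $S_i$ be the component through $p_i$ of the level set of $f_i$. On intrinsic balls of any fixed radius around $p_i$, its Gauss curvature is $r(p_i)^{-2}+o(1)$. By the Bonnet-Myers theorem, $S_i$ is compact with bounded diameter. It is two-sided in an orientable manifold, so it is a sphere. By Klingenberg's injectivity radius estimate and compactness, its metric is asymptotically round.

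Put $\varrho=\sqrt{2f_i}$. The flow of $\nabla\varrho/|\nabla\varrho|^2$ through $S_i$ embeds $[6,1500]\times S_i$ into $D_i$. By the estimates on $f_i$, the induced metrics converge uniformly to $d\varrho^2+\varrho^2g_{S^2}$, and $\varrho-r\to0$. Cheeger-Gromov compactness now gives the necks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
\textbf{Lower bound.} Apply Lemma~\ref{rigid} with $P_i=\U_{\rho_i}\cap\{50s_i<r<60s_i\}$. The volume of the resulting neck and \eqref{mono} show that its hypothesis implies $\liminf a(\rho_i,s_i)\ge4\pi$. Hence, for each $\eta>0$ there is $\delta>0$ such that for all large $\rho$ and all $s\ge2\rho$,
\[ a(\rho,s)\le4\pi-\eta\quad\Longrightarrow\quad a(\rho,Ls)\le(1-\delta)\,a(\rho,s). \]
If the premise held once, iteration and \eqref{mono} would give $a(\rho,s)\to0$ as $s\to\infty$. Then $|\E\cap B_R(o)|=o(R^3)$, contrary to the assumption. So $b(s):=a(s/2,s)$ satisfies $\liminf b\ge4\pi$.

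\textbf{Central necks.} Assume $s_i\to\infty$ and $b(Ls_i)/b(s_i)\to1$. By \eqref{mono}, Lemma~\ref{rigid} applies with $\rho_i=s_i/2$ and $P_i=\U_{20s_i}\cap\{50s_i<r<60s_i\}$, and
\begin{equation}\label{Pi}
|P_i|=(1+o(1))\,\tfrac13(60^3-50^3)\,s_i^3\,b(s_i).
\end{equation}
Let $\phi$ be the resulting neck and $\rho=10s_i$ its scale. The sphere $S=\phi(\{|y|=3/2\})$ separates the simply connected interior of $\E$, and hence separates $M$. Let $W$ be the component of $M\setminus S$ which does not contain $o$.

The inner part of the neck contains points with $r<\min_Sr$, and these are joined to $o$ without meeting $S$. So it is the outer part which lies in $W$. Every path from $o$ to a point of $W$ outside the neck crosses $\phi(\{|y|=100\})$. Moreover, $\U_{2\rho}$ is connected, avoids $S$, and meets the outer part of the neck. Therefore
\begin{equation}\label{central}
\U_{2\rho}\subset W,\qquad W\cap\{r\le99\rho\}\subset\operatorname{im}\phi.
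\end{equation}
In particular, $P_i$ lies in the neck, and \eqref{Pi} gives $\limsup b(s_i)\le4\pi$.

\textbf{Upper bound.} It follows that for each $\eta>0$ there is $\delta>0$ such that, for large $s$,
\[ b(s)\ge4\pi+\eta\quad\Longrightarrow\quad b(Ls)\le(1-\delta)\,b(s). \]
By \eqref{mono}, also $b(s')\le(1+o(1))\,b(s)$ for $s\le s'\le Ls$. Hence $\limsup b\le4\pi$, and so $b\to4\pi$. The previous step thus applies to every sequence $s_i\to\infty$. We obtain $\eta_k$-necks $\phi_k$ of scale $2^k$, with $\eta_k\to0$, and sets $W_k$ satisfying \eqref{central}.

\textbf{Covering.} The set $W_k\setminus\phi_k(\{|y|\le5\})$ is connected and unbounded, and $r>2^{k+2}$ on it. So it is contained in $\U_{2^{k+2}}\subset W_{k+1}$. In particular,
\[ W_k\cap\{r\ge3\cdot2^{k+1}\}\subset W_{k+1} \]
for all $k\ge k_0$. Since $\E\setminus W_{k_0}$ is bounded, induction gives $\E\cap\{r\ge3\cdot2^k\}\subset W_k$ for all large $k$. By \eqref{central}, the image of $\phi_k$ then contains $\E\cap\{3\le2^{-k}r\le99\}$.
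\end{proof}

\end{document}
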